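\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\card}{card}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}

\title{Monomial expansions of $H_{\infty}$--functions\\ through Cauchy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\mon H_\infty(\D^\infty)$ be the set of points of the infinite
dimensional polydisc at which every bounded holomorphic function is the sum of its
monomial series, and let $b(z)=\limsup_n \frac{1}{\log n}\sum_{j\le n} z_j^{*2}$.
Defant, Frerick, Maestre and Sevilla-Peris proved that $b(z)<1/2$ is sufficient, and
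$b(z)\le 1$ necessary, for $z$ to lie in this set. We give a short proof. Sufficiency
follows from Cauchy's inequality for the gradient and the factorization of
$H_1$--functions of one variable, and necessity from a single moment computation.
Hypercontractivity, polarization and the Kahane--Salem--Zygmund inequality are not
needed. With higher derivatives in place of the gradient, the method also gives a short
self-contained proof of the later theorem of Bayart and the same four authors that
$b(z)<1$ is sufficient.
\end{abstract}

\section{Introduction}

Power series in infinitely many variables go back to Hilbert \cite{Hi09}, and it was
soon noticed that they do not always represent the functions they come from. Write
$\D^\infty$ for the open unit ball of $\ell_\infty$ and $H_\infty(\D^\infty)$ for the
Banach space of bounded Fr\'echet differentiable functions $f:\D^\infty\to\mathbb{C}$.
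The restrictions of such an $f$ to finitely many variables determine Taylor coefficients
$c_\alpha(f)$, indexed by the set $\N_0^{(\N)}$ of finitely supported sequences of
non-negative integers. The problem is to describe the \emph{set of monomial convergence}
\[
\mon H_\infty(\D^\infty)=\Big\{z\in\D^\infty \colon
f(z)=\sum_{\alpha\in\N_0^{(\N)}}c_\alpha(f)z^\alpha
\ \text{ for all } f\in H_\infty(\D^\infty)\Big\},
\]
where the series is required to converge absolutely.

Bohr \cite{Bo13} met this set while comparing uniform and absolute convergence of
Dirichlet series, and showed that it contains $\ell_2\cap\D^\infty$. An example of
Toeplitz \cite{To13} rules out replacing the exponent $2$ by one larger than $4$, and
Bohnenblust and Hille \cite{BoHi31} ruled out every exponent larger than $2$. A finer
scale is given by
\[
b(z)=\limsup_{n\to\infty}\frac{1}{\log n}\sum_{j=1}^n z_j^{*2},
\]
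where $z^*$ is the decreasing rearrangement of $z$. The main theorem of Defant, Frerick,
Maestre and Sevilla-Peris \cite[Theorem~3.1]{DFMS} says that, for $z\in\D^\infty$,
\begin{equation}\label{main}
b(z)<\tfrac12 \quad\Longrightarrow\quad z\in\mon H_\infty(\D^\infty)
\quad\Longrightarrow\quad b(z)\le 1 .
\end{equation}
Together with Bayart they later replaced $1/2$ by the optimal constant $1$
\cite[Theorem~2.2]{BDFMS}; see also \cite[Chapter~10]{DGMS}.

Let us recall what these proofs need. In \cite{DFMS} the function is split into
homogeneous polynomials. Their coefficients are controlled by a mixed norm inequality,
obtained by passing to symmetric multilinear forms and applying two substantial results:
the hypercontractive inequality of Weissler and Bayart \cite{We80,Ba02} and the
polarization estimate of Harris \cite{Ha75}. A further lemma, going back to Bohr, deals
with finitely many large coordinates. The improvement in \cite{BDFMS} uses
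hypercontractivity for general exponents and, in addition, the Bohnenblust--Hille
inequality. Both papers derive the second implication in \eqref{main} from the
Kahane--Salem--Zygmund inequality \cite[Chapter~6]{Ka85}.

We prove \eqref{main} in Section~\ref{sec:holo} without any of these tools. There are
two changes. First, we bound the weighted $\ell_1$--norm of the coefficients of a
function directly by its $L_1$--norm, with no detour through $L_2$. Such a bound passes
from one variable to many by Fubini's theorem. Second, we apply it to the partial
derivatives of $f$ itself on a smaller torus, where Cauchy's inequality bounds the sum
of their moduli. The first implication in \eqref{main} then becomes the one-line
estimate \eqref{oneline}. In Section~\ref{sec:optimal} we repeat the argument with
derivatives of order $k$ and reach the constant $1$. Apart from Cauchy's and H\"older's
inequalities, Parseval's identity and the uniform boundedness principle, the only
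result we quote in these proofs is F.~Riesz's factorization in the disc, and
Section~\ref{sec:optimal} does not need even that.

The theorems are not new, and several ideas are borrowed. Sorting monomials by their
last variable, and testing on coefficients of modulus $|z^\alpha|$ with random phases,
come from \cite{DFMS}. Splitting off $k$ variables and using the exponent $2k/(k+1)$
comes from \cite{BPS,BDFMS}. Lemma~\ref{H1} is also a consequence of Helson's inequality
\cite{He06}, which was used as a substitute for hypercontractivity in a related problem
in \cite{CDS}; our proof of it rests on the factorization argument familiar from
Hardy's inequality. The use of high moments in Lemma~\ref{random} is a classical device
for random polynomials, and Lemma~\ref{L4} is well known (see \cite[Section~2]{BBSSZ}).

\bigskip

We end with some notation. The unit disc and circle are $\D$ and $\T$. We write
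$\|\cdot\|$ for the supremum norm on the polydisc and $\|\cdot\|_p$ for the norm of
$L_p(\T^n)$ with respect to the normalized Haar measure $m_n$. The functions holomorphic
in a neighbourhood of the closed polydisc form the space $H(\overline{\D}{}^n)$. For
$j\le n$ we regard $\N_0^j$ as a subset of $\N_0^n$ by adding zeros, and $e_j$ is the
$j$th unit vector. Finally,
$z_n^*=\inf\{\sup_{j\notin J}|z_j| \colon \card J<n\}$.

\section{Holomorphic functions}\label{sec:holo}

This section contains the complete proof of \eqref{main}.

\begin{theorem}\label{thm:main}
Let $z\in\D^\infty$.
\begin{enumerate}
\item If $b(z)<1/2$, then $z\in\mon H_\infty(\D^\infty)$.
\item If $z\in\mon H_\infty(\D^\infty)$, then $b(z)\le1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{setup}
Suppose that $b(z)<\sigma<\infty$ and put $r=z^*$. Choose $\rho\in(r_1,1)$ with
$b(z)<\rho^2\sigma$ and define
\[
s_j=\frac{r_j}{\rho},\qquad Z_j=\prod_{i=1}^j\frac{1}{1-s_i^2}.
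\]
For large $j$ we have $js_j^2\le\sum_{i\le j}s_i^2\le\sigma\log j$. In particular
$\sum_i s_i^4<\infty$, so that $\log Z_j=\sum_{i\le j}s_i^2+O(1)$. Hence
\begin{equation}\label{growth}
r_j=O\big(j^{-1/2}\sqrt{\log j}\,\big)\qquad\text{and}\qquad Z_j=O(j^\sigma).
\end{equation}
To show that $z\in\mon H_\infty(\D^\infty)$ it is enough to find a constant $C$ such that
\begin{equation}\label{goal}
\sum_{\alpha\in\N_0^n}|c_\alpha(f)|\,r^\alpha\le C\|f\|
\qquad\text{for all $n$ and all } f\in H_\infty(\D^n).
\end{equation}
Indeed, $z\in c_0$ by \eqref{growth}, so there are distinct indices $j_1,j_2,\dots$
covering the support of $z$ with $|z_{j_i}|=r_i$. Given $F\in H_\infty(\D^\infty)$,
apply \eqref{goal} to the functions $u\mapsto F(\sum_{i\le n}u_ie_{j_i})$. This shows
that $\sum_\alpha c_\alpha(F)z^\alpha$ converges absolutely. Its sum is
$\lim_nF(\sum_{i\le n}z_{j_i}e_{j_i})$, which equals $F(z)$ by continuity.
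\end{remark}

We start with the necessary condition, which needs one random polynomial.

\begin{lemma}\label{random}
Let $\Lambda\subset\N_0^n$ be finite, $(a_\alpha)_{\alpha\in\Lambda}$ complex numbers,
$S=\sum_\alpha|a_\alpha|^2$ and $0<\rho<1$. There are $\varepsilon_\alpha\in\T$ such that
\[
\Big|\sum_{\alpha\in\Lambda}\varepsilon_\alpha a_\alpha(\rho u)^\alpha\Big|^2
\le\frac{nS}{1-\rho^2}\qquad\text{for all } u\in\D^n .
\]
\end{lemma}

\begin{proof}
Put $g_\varepsilon(w)=\sum_\alpha\varepsilon_\alpha a_\alpha w^\alpha$. For fixed
$w\in\T^n$, the multinomial formula and Parseval's identity in the variable
$\varepsilon$ give
\[
\int_{\T^\Lambda}|g_\varepsilon(w)|^{2n}\,d\varepsilon
=\sum_{\nu\in\N_0^\Lambda,\ |\nu|=n}\Big(\frac{n!}{\nu!}\Big)^2|a^\nu|^2
\le n!\,S^n\le(nS)^n .
\]
Integrating in $w$, we find an $\varepsilon$ with $\|g_\varepsilon^n\|_2^2\le(nS)^n$.
The Cauchy--Schwarz inequality, applied to the power series of $g_\varepsilon^n$, yields
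$|g_\varepsilon(\rho u)|^{2n}\le(1-\rho^2)^{-n}\|g_\varepsilon^n\|_2^2$. Take $n$th roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}--(2)]
By the uniform boundedness principle there is a constant $C$ with
$\sum_\alpha|c_\alpha(f)z^\alpha|\le C\|f\|$ for all $f\in H_\infty(\D^\infty)$. Let
$x_1,\dots,x_n$ be the moduli of any $n$ distinct coordinates of $z$, and fix
$0<\rho<1$. Test the inequality on the polynomial of Lemma~\ref{random}, placed in these
coordinates, with $a_\alpha=(\rho x)^\alpha$. The left side equals
$S=\sum_{\alpha\in\Lambda}(\rho x)^{2\alpha}$, and therefore $S\le C^2n/(1-\rho^2)$.
Letting $\Lambda$ increase to $\N_0^n$ we get
\[
\exp\Big(\rho^2\sum_{j=1}^nx_j^2\Big)\le\prod_{j=1}^n\frac{1}{1-\rho^2x_j^2}
\le\frac{C^2n}{1-\rho^2}.
\]
By the definition of $z^*$, the coordinates can be chosen one after another so that
$x_j\ge z_j^*-\delta$, for any given $\delta>0$. Hence the estimate also holds with
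$z_j^*$ in place of $x_j$. It follows that $b(z)\le\rho^{-2}$, and we let $\rho\to1$.
\end{proof}

We turn to the sufficient condition. Let $f\in H_\infty(\D^n)$, $0<\rho<1$, $w\in\T^n$
and $y\in\overline{\D}{}^n$. The function $\lambda\mapsto f(\rho w+\lambda y)$ is
holomorphic and bounded by $\|f\|$ for $|\lambda|<1-\rho$. Cauchy's inequality for its
$k$th Taylor coefficient reads
\begin{equation}\label{cauchy}
\Big|\sum_{|\gamma|=k}\frac{(\partial^\gamma f)(\rho w)}{\gamma!}\,y^\gamma\Big|
\le\frac{\|f\|}{(1-\rho)^k}.
\end{equation}
For $k=1$ and a suitable $y\in\T^n$ this becomes
\begin{equation}\label{gradient}
\sum_{j=1}^n|(\partial_jf)(\rho w)|\le\frac{\|f\|}{1-\rho}.
\end{equation}
The other ingredient is the following lemma.

\begin{lemma}\label{H1}
For $g\in H(\overline{\D}{}^n)$ and $s\in[0,1)^n$,
\[
\sum_{\beta\in\N_0^n}|c_\beta(g)|\,s^\beta\le\|g\|_1\prod_{i=1}^n\frac{1}{1-s_i^2}.
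\]
\end{lemma}

\begin{proof}
Let $n=1$. By F.~Riesz's theorem \cite[Theorems~17.9 and 17.10]{Ru87}, every $g$ in the
Hardy space $H_1(\D)$ is a product $g=h_1h_2$ with $h_1,h_2\in H_2(\D)$ and
$\|h_1\|_2^2=\|h_2\|_2^2=\|g\|_1$. By the Cauchy--Schwarz inequality,
\[
\sum_l|c_l(g)|s^l\le\Big(\sum_l|c_l(h_1)|s^l\Big)\Big(\sum_l|c_l(h_2)|s^l\Big)
\le\frac{\|h_1\|_2\|h_2\|_2}{1-s^2}=\frac{\|g\|_1}{1-s^2}.
\]
For $n>1$ write $g(w',w_n)=\sum_lg_l(w')w_n^l$. By induction, the sum to be estimated is
at most $\prod_{i<n}(1-s_i^2)^{-1}$ times
\[
\sum_l\|g_l\|_1s_n^l=\int_{\T^{n-1}}\sum_l|g_l(w')|s_n^l\,dm_{n-1}(w')
\le\frac{\|g\|_1}{1-s_n^2},
\]
where the last step is the case $n=1$ for each fixed $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}--(1)]
Take $b(z)<\sigma<1/2$ and use the notation of Remark~\ref{setup}. By \eqref{growth},
$K=\sup_jr_jZ_j$ is finite. Let $f\in H_\infty(\D^n)$ and put
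$g_j(w)=(\partial_jf)(\rho w)$. Then
$c_\beta(g_j)=(\beta_j+1)\rho^{|\beta|}c_{\beta+e_j}(f)$, so
\[
|c_{\beta+e_j}(f)|\,r^{\beta+e_j}\le r_j\,|c_\beta(g_j)|\,s^\beta .
\]
Every $\alpha\ne0$ has the form $\beta+e_j$ with $\beta\in\N_0^j$: take for $j$ the last
index with $\alpha_j\neq0$. We apply Lemma~\ref{H1} to $g_j$ at the point
$(s_1,\dots,s_j,0,\dots,0)$, and then integrate \eqref{gradient} over $\T^n$:
\begin{equation}\label{oneline}
\sum_{\alpha\ne0}|c_\alpha(f)|r^\alpha
\le\sum_{j=1}^nr_j\sum_{\beta\in\N_0^j}|c_\beta(g_j)|s^\beta
\le\sum_{j=1}^nr_jZ_j\|g_j\|_1\le\frac{K\|f\|}{1-\rho}.
\end{equation}
Since $|c_0(f)|\le\|f\|$, this proves \eqref{goal}.
\end{proof}

\begin{remark}
Lemma~\ref{H1} also gives at once the inclusion
$\ell_2\cap\D^\infty\subseteq\mon H_1(\T^\infty)$ from \cite[Theorem~4.5]{DFMS}. The
analytic polynomials are dense in $H_1(\T^\infty)$, so Fatou's lemma yields
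$\sum_\alpha|\hat f(\alpha)z^\alpha|\le\|f\|_1\prod_i(1-|z_i|^2)^{-1}$ for every $f$ in
this space.
\end{remark}

\section{The optimal constant}\label{sec:optimal}

Lemma~\ref{H1} is an equality for $g(w)=\prod_i(1-s_iw_i)^{-2}$, so the factor $Z_j$ in
\eqref{oneline} cannot be reduced as long as we use $L_1$--norms. With $L_2$--norms it
would be $Z_j^{1/2}$. Derivatives of high order allow us to work in $L_p$ with $p$ close
to $2$, and this gives the theorem of \cite{BDFMS}.

\begin{theorem}\label{thm:sharp}
If $z\in\D^\infty$ and $b(z)<1$, then $z\in\mon H_\infty(\D^\infty)$.
\end{theorem}

For an integer $k\ge2$ we set
\[
p=\frac{2k}{k+1},\qquad q=\frac{2k}{k-1},\qquad\theta=\frac12+\frac1k,
\]
so that $p$ and $q$ are conjugate. We need substitutes for Lemma~\ref{H1} and for
\eqref{gradient}. Both come from a fourth moment. Let $d(\beta)=\prod_i(\beta_i+1)$.

\begin{lemma}\label{L4}
For $g\in H(\overline{\D}{}^n)$ we have
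$\|g\|_4^2\le\sum_\beta d(\beta)|c_\beta(g)|^2$.
\end{lemma}

\begin{proof}
There are $d(\alpha)$ ways to write $\alpha=\beta+\beta'$, and
$d(\beta+\beta')\le d(\beta)d(\beta')$. Hence, by the Cauchy--Schwarz inequality,
\[
\|g^2\|_2^2=\sum_\alpha\Big|\sum_{\beta+\beta'=\alpha}c_\beta c_{\beta'}\Big|^2
\le\sum_{\beta,\beta'}d(\beta+\beta')|c_\beta c_{\beta'}|^2
\le\Big(\sum_\beta d(\beta)|c_\beta|^2\Big)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{Hp}
Let $g\in H(\overline{\D}{}^n)$, $s\in[0,1)^n$ and $Z=\prod_i(1-s_i^2)^{-1}$. Then
$\sum_\beta|c_\beta(g)|s^\beta\le Z^\theta\|g\|_p$.
\end{lemma}

\begin{proof}
The sum equals $\int g\overline{G}\,dm_n$, where
$G(w)=\sum_\beta\varepsilon_\beta s^\beta w^\beta$ with suitable
$\varepsilon_\beta\in\T$. We have $\|G\|_2=Z^{1/2}$, and
$\|G\|_4^2\le\sum_\beta d(\beta)s^{2\beta}=Z^2$ by Lemma~\ref{L4}. H\"older's inequality
gives $\|G\|_q\le\|G\|_2^{1-2/k}\|G\|_4^{2/k}\le Z^\theta$, and a second application
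finishes the proof.
\end{proof}

The substitute for \eqref{gradient} is the Bohnenblust--Hille inequality \cite{BoHi31}.
Any constant depending only on $k$ would do, but the following direct proof even gives
an exponential one, as first obtained in \cite{DFOOS}. Where that paper uses Blei's
mixed norm inequality, we charge each monomial to its least influential variable, an
idea akin to the treatment of influences in \cite{Fr98}.

\begin{lemma}\label{BH}
Every polynomial $P(y)=\sum_{|\gamma|=k}c_\gamma y^\gamma$ on $\mathbb{C}^n$ satisfies
$\big(\sum_\gamma|c_\gamma|^p\big)^{1/p}\le4^k\|P\|$.
\end{lemma}

\begin{proof}
Assume $\|P\|=4^{-k}$ and put $u_j=\|\partial_jP\|_2$. For $Q=\partial_jP$, H\"older's
inequality and Lemma~\ref{L4}, together with $d(\beta)\le2^{|\beta|}$, give
\[
\|Q\|_2^3\le\|Q\|_1\|Q\|_4^2\le2^{k-1}\|Q\|_1\|Q\|_2^2 .
\]
By \eqref{gradient} with $\rho=1/2$ and homogeneity,
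$\sum_j\|\partial_jP\|_1\le2^k\|P\|$. Therefore $\sum_ju_j\le1$.

We now sum only over those $\gamma$ with $c_\gamma\ne0$ and those $j$ with $u_j\neq0$.
Note that $\sum_{\gamma:\gamma_j\ge1}|c_\gamma|^2\le u_j^2$. Hence
$v_\gamma=\min\{u_j\colon\gamma_j\ge1\}$ is positive, and
\[
\sum_\gamma\frac{|c_\gamma|^2}{v_\gamma}
\le\sum_j\frac{1}{u_j}\sum_{\gamma:\gamma_j\ge1}|c_\gamma|^2\le1,
\qquad
\sum_\gamma v_\gamma^k\le\sum_\gamma u^\gamma\le\Big(\sum_ju_j\Big)^k\le1 .
\]
Since $|c_\gamma|^p=(|c_\gamma|^2/v_\gamma)^{\frac{k}{k+1}}(v_\gamma^k)^{\frac{1}{k+1}}$,
H\"older's inequality shows that $\sum_\gamma|c_\gamma|^p\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $z\ne0$. Take $b(z)<\sigma<1$, use the notation of Remark~\ref{setup}, and
fix $k\ge2$ so large that $\sigma\theta<1/2$. Put $t_j=r_jZ_j^{\theta/k}$. By
\eqref{growth} we have $t\in\ell_q$, because
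\[
\frac12-\frac{\sigma\theta}{k}>\frac12-\frac{1}{2k}=\frac1q .
\]

Let $f\in H_\infty(\D^n)$, and for $|\gamma|=k$ put
$g_\gamma(w)=(\partial^\gamma f)(\rho w)/\gamma!$. For each $w\in\T^n$ apply
Lemma~\ref{BH} to the polynomial in \eqref{cauchy}. Integrating the $p$th powers over
$\T^n$ gives
\begin{equation}\label{higher}
\Big(\sum_{|\gamma|=k}\|g_\gamma\|_p^p\Big)^{1/p}\le\Big(\frac{4}{1-\rho}\Big)^k\|f\|.
\end{equation}
Moreover
$c_\beta(g_\gamma)=\binom{\beta+\gamma}{\gamma}\rho^{|\beta|}c_{\beta+\gamma}(f)$, so
$|c_{\beta+\gamma}(f)|r^{\beta+\gamma}\le r^\gamma|c_\beta(g_\gamma)|s^\beta$.

Let $j(\gamma)$ be the first index with $\gamma_j\ne0$. Write the factors of a monomial
in increasing order of their indices and split off the last $k$. This shows that every
$\alpha$ with $|\alpha|\ge k$ has the form $\beta+\gamma$ with $|\gamma|=k$ and
$\beta\in\N_0^{j(\gamma)}$. As $(Z_j)$ is non-decreasing,
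$r^\gamma Z_{j(\gamma)}^\theta\le t^\gamma$. We apply Lemma~\ref{Hp} to $g_\gamma$ at
$(s_1,\dots,s_{j(\gamma)},0,\dots,0)$, and then H\"older's inequality, the bound
$\sum_{|\gamma|=k}t^{q\gamma}\le(\sum_jt_j^q)^k$ and \eqref{higher}:
\[
\sum_{|\alpha|\ge k}|c_\alpha(f)|r^\alpha
\le\sum_{|\gamma|=k}r^\gamma Z_{j(\gamma)}^\theta\|g_\gamma\|_p
\le\sum_{|\gamma|=k}t^\gamma\|g_\gamma\|_p
\le\Big(\frac{4\|t\|_{\ell_q}}{1-\rho}\Big)^k\|f\|.
\]
Finally, apply this estimate to $u\mapsto u_1^kf(u)$, which has norm at most $\|f\|$ and
no monomials of degree less than $k$. The left side becomes
$r_1^k\sum_\alpha|c_\alpha(f)|r^\alpha$. Since $r_1>0$, we obtain \eqref{goal}.
\end{proof}

\end{document}
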